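\documentclass[twocolumn,prl]{revtex4-2}
\usepackage{amsmath}
\newcommand{\aem}{\alpha_{\rm em}}

\begin{document}

\title{\boldmath Power-enhanced electromagnetic amplitudes in $B\to VV$ decays to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We determine all electromagnetic contributions to $B$ decays into two light vector mesons that are enhanced by powers of $m_b/\Lambda$. To all orders in $\alpha_s$ and $\aem$ they are given by the on-shell $B\to V\gamma$ and $B\to\gamma\gamma$ amplitudes and one constant per meson. The remainder obeys the helicity hierarchy $1:\Lambda/m_b:(\Lambda/m_b)^2$. This extends the known electromagnetic penguin amplitude by one order in $\Lambda/m_b$ for negative helicity and by two orders for positive helicity, and it adds a term enhanced by $(m_b/\Lambda)^3$. In pure QCD it establishes the double suppression of the positive-helicity amplitude to all orders. We apply the result to isospin and chirality tests in $B\to\rho K^*$.
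\end{abstract}

\maketitle

\section{Introduction}

\noindent
The polarization of the final state in $B$ decays to two light vector mesons ($B\to VV$) is sensitive to the chirality of the weak interaction, and the measured polarization fractions are still under debate~\cite{recent}. To interpret them one must know how the helicity amplitudes $A_h$, $h=0,\mp$, depend on the ratio of the hadronic scale $\Lambda$ to the $b$-quark mass. We write $\lambda^2=\Lambda/m_b$ and count amplitudes in units of $G_Fm_b^3$. For $\bar B$ decays in the Standard Model (SM), naive factorization gives~\cite{KG}
\begin{equation}
A_0\sim\lambda^5,\qquad A_-\sim\lambda^7,\qquad A_+\sim\lambda^9 .
\label{hier}
\end{equation}
Kagan~\cite{Kagan} recovered this pattern from the $O(\alpha_s)$ graphs of QCD factorization, and an operator argument for the form-factor terms is given in~\cite{BRY2}. Bauer et al.~\cite{BPRS} showed that the transverse amplitudes vanish at order $\lambda^5$, with long-distance charm loops set aside, but left the size of $A_+/A_-$ open. We know of no all-order derivation for $A_+$.

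Beneke, Rohrer and Yang (BRY)~\cite{BRY} found that photons violate (\ref{hier}). The dipole operators
\begin{equation}
Q_{7\gamma}^\mp=-\frac{e\bar m_b}{8\pi^2}\,
\bar D\sigma_{\mu\nu}(1\pm\gamma_5)F^{\mu\nu}b ,\quad D=d,s,
\end{equation}
produce a nearly real photon that can turn into a neutral vector meson. The photon pole $1/m_V^2$ raises $A_-$ to order $\aem\lambda^3$. BRY factorized this term and related it to $B\to K^*\gamma$, at leading power and first order in $\aem$. The mechanism has since been applied to other $VV$ modes~\cite{BRY2,apps} and to annihilation-type $B\to V\gamma$ decays~\cite{Deng}. QED factorization of non-leptonic decays has been developed for pseudoscalar mesons, where it is absent~\cite{BBTV}.

The BRY amplitude does not exhaust the enhanced terms. Its first power correction, of order $\aem\lambda^5$, still exceeds both transverse amplitudes in (\ref{hier}) by powers of $m_b$, and higher orders in $\aem$ bring a further enhancement. In this Letter we obtain all such terms. Define the conversion constant $\kappa_V$ by
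\begin{equation}
\langle V(p,\epsilon)|F^{\mu\nu}|0\rangle
=i\kappa_V\,(p^\mu\epsilon^{*\nu}-p^\nu\epsilon^{*\mu}),
\label{kappa}
\end{equation}
with the field normalized so that a real photon has $\kappa_\gamma=1$. Split the amplitude as
\begin{align}
A_h(V_1V_2)={}&\kappa_{V_2}A_h(V_1\gamma)+\kappa_{V_1}A_h(\gamma V_2)\nonumber\\
&-\kappa_{V_1}\kappa_{V_2}A_h(\gamma\gamma)+\hat A_h .
\label{master}
\end{align}
The radiative amplitudes are the full on-shell ones, not expanded in $1/m_b$, and they are absent for $h=0$. Our main result is that in the SM
\begin{equation}
\hat A_0=O(\lambda^5),\quad \hat A_-=O(\lambda^7),\quad \hat A_+=O(\lambda^9),
\label{bound}
\end{equation}
up to logarithms, at every order in $\alpha_s$ and $\aem$. For operators of opposite chirality, such as $Q_{7\gamma}^+$, the two transverse bounds are interchanged.

Thus the three radiative terms in (\ref{master}) contain every violation of (\ref{hier}). The statement covers spectator scattering, weak annihilation, soft exchange and flavour-singlet mesons. Like other factorization proofs, ours is perturbative and takes the standard set of momentum regions as given. Relations between radiative and hadronic amplitudes are familiar from vector-meson dominance~\cite{VMD}, but no such model is used here.

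\begin{table}[b]
\caption{\label{tab1}Lowest power of $\lambda$ in the SM for terms with a given number of photon poles. A term with $n$ poles is at least of order $\aem^n$. The BRY amplitude is the one-pole entry of $A_-$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
photon poles & $A_0$ & $A_-$ & $A_+$\\ \hline
0 & 5 & 7 & 9\\
1 & -- & 3 & 5\\
2 & -- & 1 & 3
\end{tabular}
\end{ruledtabular}
\end{table}

The constant $\kappa_V$ vanishes for charged or strange mesons and is measured for the others. Take $iD^\mu=i\partial^\mu+eQ_qA^\mu$ and write $\langle V|j_{\rm em}^\mu|0\rangle=Q_Vf_Vm_V\epsilon^{*\mu}$, with $Q_\rho=3Q_\omega=1/\sqrt2$ and $Q_\phi=-1/3$. Maxwell's equation $\partial_\mu F^{\mu\nu}=-ej_{\rm em}^\nu$ gives
\begin{equation}
\kappa_V=\frac{eQ_Vf_V}{m_V},\qquad
\kappa_V^2\simeq\frac{3\,\Gamma(V\to e^+e^-)}{\aem m_V},
\end{equation}
where the second form holds at lowest order in $\aem$. The leptonic widths~\cite{PDG} yield $\kappa_\rho=0.061$, $\kappa_\omega=0.018$ and $\kappa_\phi=-0.023$.

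Table~\ref{tab1} shows where each class of terms begins. Beyond the BRY amplitude, (\ref{master}) fixes $A_-$ at order $\lambda^5$ and $A_+$ at orders $\lambda^5$ and $\lambda^7$. When both mesons mix with the photon, it also contains a term of order $\aem^2\lambda$. This term is enhanced by $(m_b/\Lambda)^3$ over the QCD value of $A_-$, and no order of perturbation theory gives a larger enhancement.

\section{Factorization analysis}

\noindent
We use soft-collinear effective theory~\cite{SCET} with two matching steps~\cite{BPS}. Operators are classified by dimension and boost weight, as was done at leading power for form factors in~\cite{BF} and for $B\to V\gamma$ in~\cite{BHN}. We combine this with angular-momentum selection rules (see also~\cite{KMS}) and follow the counting two powers of $\Lambda/m_b$ beyond $A_0$.

The modes are hard ($p^2\sim m_b^2$), hard-collinear ($m_b\Lambda$), and soft or collinear ($\Lambda^2$). Each outgoing particle $M_i$, either $V_i$ or a photon, has its own hard-collinear and collinear fields, which we call sector $i$. The sectors meet only at the weak vertex. Since all energetic particles are outgoing, soft and collinear fields do not interact once the hard-collinear modes are removed~\cite{BHN}. The infrared is cut off at $\Lambda$, and endpoint divergences are regulated analytically~\cite{BF}. They produce logarithms, and we shall not need any convolution to converge.

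We use a scheme that respects four-dimensional helicity and chirality. Light-fermion masses may be of order $\Lambda$. The ratio $m_c/m_b$ is fixed, so charm loops belong to the hard coefficients~\cite{BHN,BBNS}. Photons far below the scale $\Lambda$ give an infrared factor that depends on the meson charges. It is common to all terms of (\ref{master}) and is understood to be removed. Each amplitude then has the form
\begin{equation}
A_h(M_1M_2)=\sum_{a,b}\langle M_1|O_a|0\rangle\otimes K_{ab}\otimes\langle M_2|O_b|0\rangle ,
\label{fact}
\end{equation}
where $O_a$ and $O_b$ are collinear operators. The kernel $K_{ab}$ contains the perturbative coefficients and the soft $B$-to-vacuum matrix element. It depends on the final state only through the large light-cone momenta $P_1$ and $P_2$.

We first find the size of a general term in (\ref{fact}). In a given sector let $n_+p$ be the large momentum component. Under boosts along the decay axis $n_\pm p$ has weight $\pm1$, and we define twist as dimension minus weight. After use of the field equations, the operators of a sector are built from fermion fields $\chi$, transverse gluon and photon fields ${\cal A}_\perp$, and $\partial_\perp$, each of twist one, and from $n_+\partial$, of twist zero~\cite{basis}. We normalize each $O_a$ to weight zero with powers of the total $n_+\partial$. An operator of twist $t$ then has dimension $t$, so
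\begin{equation}
\langle M|O|0\rangle\sim\Lambda^{t-1}.
\label{coll}
\end{equation}
The only bosonic colour singlet with $t=1$ is the photon field. By a photon pole we mean a sector with $t=1$.

Hard matching gives a vertex made of the static field $h_v$, a product of twist $k_i\geq1$ in each sector, and a soft factor of dimension $s/2$. The soft factor includes light masses and corrections to the heavy-quark Lagrangian. For $s=0$ it is absent, and $s=1$ does not occur. For $s=2$ it has no light fermion field, and for $s=3$ it is a single one.

Hard-collinear matching turns the twist-$k$ product into a collinear operator of twist $t$, a product $S$ of soft factors, and a jet function. The jet function depends on the components $n_+p$ of collinear momenta and $n_-l$ of soft momenta. All other components and all masses are expanded out and assigned to the operators. This step involves neither $m_b$ nor $v$, so it conserves dimension and boost weight. If $S$ has dimension $d_S$ and twist $t_S$, the jet function is therefore homogeneous of degree $-m$ in the $n_-l$, with
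\begin{equation}
k=t+t_S-2m .
\label{twist}
\end{equation}
Up to regulators, $m$ is an integer. Indeed, the only quantities of odd twist left in the integrand are transverse loop momenta, and terms odd in them integrate to zero.

The soft matrix element scales with its dimension. By (\ref{coll}) the sector thus supplies a factor $\Lambda^{w/2}$ with $w=2(t-1+d_S-m)$. Eliminating $m$ with (\ref{twist}), we find that the term is of order $\lambda^N$, where
\begin{equation}
N=w_1+w_2+s,\qquad w=k+r+t-2 ,
\label{count}
\end{equation}
and $r=2d_S-t_S$. A soft fermion field adds 1 or 2 to $r$, depending on its light-cone projection. A transverse derivative, a transverse gauge field or a mass adds 1, and the $n_+$ component of a derivative or gauge field adds 2. The field $n_-A$ appears only in Wilson lines, which do not affect the counting.

Four rules restrict the terms in (\ref{count}). To state them, let $J$ be the angular momentum that an operator creates along the direction of its sector. Let $X$ be its axial charge, the right-handed minus the left-handed light-fermion number that it creates.

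(i) Let $F\leq r$ be the number of fermion fields in $S$. Since $m$ is an integer, $w\equiv2d_S\equiv F$ modulo 2. As $M_i$ is a boson, the twist-$k$ product also contains $F$ fermion fields modulo 2. The total number of soft light-fermion fields accompanying $h_v$ is odd, so $N$ is odd.

(ii) If $S$ contains no field, the hard-collinear integrals have no scale. Then $r=0$ and $t=k$.

(iii) A collinear fermion field has $J=X/2=\pm1/2$, while ${\cal A}_\perp$ and $\partial_\perp$ have $X=0$ and $J=\pm1$. Hence
\begin{equation}
k\geq|X|+|J-X/2| .
\label{ineq}
\end{equation}
For the same reason a twist-two operator with $J=1$ is a fermion bilinear with $X=2$.

(iv) Both matching steps conserve angular momentum about the decay axis. They also conserve $X$, because massless fermion lines keep their chirality. A soft fermion field carries $|J|=1/2$ and $|X|=1$, a mass carries $J=0$ and $|X|=2$, and all other soft factors have $X=0$. For $s=0$ the two products at the vertex satisfy
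\begin{equation}
X_1+X_2=X_{\cal H},\qquad J_1-J_2=\pm\tfrac12 ,
\label{vertex}
\end{equation}
where $X_{\cal H}$ is the axial charge of the weak operator. No chirality rule is imposed on hadronic matrix elements, so chiral symmetry breaking is allowed for.

Every SM operator has $X_{\cal H}=-1$, apart from the dipole terms proportional to $m_D$, which count as mass insertions. A reflection reverses both $h$ and $X_{\cal H}$, so the counting of the transverse amplitudes depends only on $x=hX_{\cal H}$. We may therefore take $h=+1$ and $X_{\cal H}=x$. The SM amplitudes $A_\mp$ correspond to $x=\pm1$.

\begin{table}[t]
\caption{\label{tab2}The lowest sectors that produce a particle of helicity $+1$. $X$ and $J$ refer to the twist-$k$ product at the vertex.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & $w$ & $(k,r,t)$ & $X$ & $J$\\ \hline
pole & 0 & $(1,0,1)$ & 0 & 1\\
pole & 1 & $(1,1,1)$ & 1 & $1/2$\\
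no pole & 2 & $(2,0,2)$ & 2 & 1\\
no pole & 3 & $(1,1,3)$, $(2,1,2)$, $(1,2,2)$ & 1 & $\geq1/2$
\end{tabular}
\end{ruledtabular}
\end{table}

By (\ref{count}), a sector with a pole has $w\geq0$ and a sector without one has $w\geq2$. Table~\ref{tab2} lists the two lowest cases of each kind. Its first row is immediate.

For $w=2$ and $t\geq2$, rule (ii) excludes $(k,r,t)=(1,0,3)$. In $(1,1,2)$, rules (i) and (ii) force the vertex product and $S$ to be single gauge fields, which cannot give the value $X=2$ required by (iii). This leaves $(2,0,2)$.

In the rows with odd $w$ we have $1\leq r\leq2$ and $k\leq2$. There is thus exactly one soft fermion and one vertex fermion, so $X=\pm1$. If $k=r=1$, two angular momenta $\pm1/2$ must add up to 1, which gives $J=1/2$ and $X=1$. The same holds for $(1,2,2)$ when $S$ contains a mass. In the remaining cases $t=2$ and $S$ contains no mass. The collinear operator has axial charge 2 and $S$ supplies one unit, so again $X=1$. Finally $J=1/2$ for $k=1$, and $J=1\pm1/2$ for $(2,1,2)$. This establishes Table~\ref{tab2}.

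Now consider terms without a pole. They have $w_1,w_2\geq2$ and odd $N$, so $N\geq5$. This step does not use the helicity. Since the photon field cannot create a longitudinal meson, it proves the bound on $\hat A_0$.

For transverse mesons, $N=5$ requires $(w_1,w_2,s)=(2,3,0)$ up to exchange of the sectors. Table~\ref{tab2} then gives $x=3$, so $N\geq7$ for $x=\pm1$. At $N=7$ there are four cases, and none allows $x=-1$:

(a) $(2,2,3)$. The sectors carry $X_1+X_2=4$. The soft fermion removes at most one unit, so $x\geq3$.

(b) $(2,3,2)$. The sectors carry $X_1+X_2=3$. The soft factor removes at most two units, so $x\geq1$.

(c) $(2,5,0)$. Here $X_1=2$ and $J_1=1$. For $x=-1$, (\ref{vertex}) gives $X_2=-3$ and $J_2\geq1/2$, so $k_2\geq5$ by (\ref{ineq}). Odd $w_2$ requires $r_2\geq1$. Hence $w_2\geq6$, a contradiction.

(d) $(3,4,0)$. Here $X_1=1$ and $J_1\geq1/2$. For $x=-1$ we get $X_2=-2$ and $J_2\geq0$, so $k_2\geq3$. By (\ref{count}) and (ii), sector 2 has $(k,r,t)=(3,0,3)$ or $(3,1,2)$. In the first case $J_2=1$, and (\ref{ineq}) demands $k_2\geq4$. In the second, $S$ is a single gauge field, so the twist-two operator has $X=-2$, contrary to (iii).

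Terms without a pole therefore have $N\geq8-x$ for $x=\pm1$. Terms with one pole have $N\geq3$. Equality requires $(w_1,w_2,s)=(3,0,0)$ or $(2,1,0)$, with the pole in sector 2, and these have $x=1$ and $x=3$. Terms with two poles have $N\geq1$, with equality only for $(1,0,0)$, which has $x=1$. Labelling $N$ by the number of poles, we have shown that for $x=\pm1$
\begin{equation}
N^{(0)}\geq8-x,\quad N^{(1)}\geq4-x,\quad N^{(2)}\geq2-x .
\label{N}
\end{equation}
These are the transverse entries of Table~\ref{tab1}.

It remains to show that the poles cancel in $\hat A_h$. For equal helicities of meson and photon, define
\begin{equation}
\langle\hat V|O|0\rangle=\langle V|O|0\rangle-\kappa_V\langle\gamma|O|0\rangle .
\end{equation}
The twist-one operator is $(n_+\partial)^{-1}n_{+\nu}F^{\nu\mu_\perp}$, so by (\ref{kappa}) this difference vanishes for $t=1$. For $t\geq2$ it obeys (\ref{coll}). If the kernel were the same in all four amplitudes of (\ref{master}), $\hat A_h$ would equal (\ref{fact}) with $M_i=\hat V_i$ and would have no pole terms. This is the origin of the minus sign in (\ref{master}).

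The kernels differ slightly, because the masses $m_i$ of the outgoing particles enter through
\begin{equation}
P_1+m_2^2/P_2=P_2+m_1^2/P_1=m_B .
\end{equation}
Expand $K_{ab}$ in $m_i^2/m_B^2\sim\lambda^4$. A term with no factor $m_i^2$ enters $\hat A_h$ with $\langle\hat V_i|O|0\rangle$. A term with $m_i^{2n}$, $n\geq1$, enters with $m_{V_i}^{2n}\langle V_i|O|0\rangle$, since the photon is massless. Each surviving pole thus costs at least $\lambda^4$. By (\ref{N}), the surviving one-pole terms have $N\geq8-x$ and the surviving two-pole terms have $N\geq10-x$. This completes the proof of (\ref{bound}).

The form-factor graph of $Q_{7\gamma}^-$ provides a check. With exact kinematics it is proportional to $T_\mp(m_2^2)/m_2^2$, where
\begin{equation}
T_\mp(q^2)=(m_B^2-m_1^2)\,T_2(q^2)\pm2m_B|\vec p\,|\,T_1(q^2)
\end{equation}
and $T_{1,2}$ are the tensor form factors. Subtracting the value at $q^2=0$ would by itself leave order $\lambda^7$ for both helicities. The bound on $\hat A_+$ requires in addition that the slope of $T_+$ be power suppressed. This is the known large-recoil relation $T_2=(1-q^2/m_B^2)\,T_1$~\cite{Tplus}.

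We next evaluate the leading pole terms at tree level. For a particle $M$ of negative helicity and energy $m_B/2$, write
\begin{equation}
\langle M|\bar q\gamma_\perp^\mu(1-\gamma_5)b|\bar B\rangle=-2im_B\,\zeta^M\epsilon^{*\mu}.
\label{zeta}
\end{equation}
Our phases are $\langle0|\bar q\gamma^\mu\gamma_5b|\bar B\rangle=if_Bp_B^\mu$ and $\epsilon_1^*\cdot\epsilon_2^*=-1$. For $M=\gamma$, the photon is emitted from the spectator antiquark of momentum $l$~\cite{KPY}. This replaces $\bar q$ by $eQ_q\,\bar q\!\not\!\epsilon^{\,*}\!\!\not\!n_-/(2\omega)$, with $\omega=n_-l$. The average of $1/\omega$ is the inverse moment $1/\lambda_B$ of the $B$-meson distribution amplitude. The axial current then has the matrix element $-ieQ_qf_Bm_B\epsilon^{*\mu}/(2\lambda_B)$, and the vector current doubles its contribution to (\ref{zeta}). Hence
\begin{equation}
\zeta^\gamma=-\frac{eQ_qf_B}{2\lambda_B}\sim e\lambda ,
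\label{zg}
\end{equation}
whereas a meson has $\zeta^V\sim\lambda^3$ in QCD.

When it emits the second particle as a photon, $Q_{7\gamma}^-$ reduces to $-e\bar m_bm_B/(4\pi^2)$ times the current in (\ref{zeta}) contracted with $\epsilon_2^*$~\cite{BRY}. With $G=(G_F/\sqrt2)\sum_{p=u,c}V_{pb}V_{pD}^*$, this contributes
\begin{equation}
A_-(M\gamma)\supset-iG\,\frac{e}{2\pi^2}\,C_{7\gamma,\rm eff}^-\,\bar m_bm_B^2\,\zeta^M .
\label{one}
\end{equation}
Setting $M=V_1$ and multiplying by $\kappa_{V_2}$ reproduces the BRY amplitude. For $M=\gamma$ and a neutral $B$ meson, $Q_q=-1/3$ and either photon can come from the operator. Twice (\ref{one}) is then the known leading $B\to\gamma\gamma$ amplitude~\cite{BB}.

At order $\lambda$ each of the three radiative terms in (\ref{master}) reduces to $\kappa_{V_1}\kappa_{V_2}A_-(\gamma\gamma)$, with signs $+,+,-$. The heavy-quark limit of $\bar B_{d,s}\to V_1V_2$ with $V_i=\rho^0,\omega,\phi$ is therefore, at lowest order in the couplings,
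\begin{equation}
A_-(V_1V_2)\to-iG\,\kappa_{V_1}\kappa_{V_2}\frac{2\aem}{3\pi}\,
C_{7\gamma,\rm eff}^-\,\bar m_bm_B^2\,\frac{f_B}{\lambda_B}.
\label{two}
\end{equation}
At the physical $b$ mass this term is tiny. On its own it gives a $\rho^0\rho^0$ rate of $\kappa_\rho^4=1.4\times10^{-5}$ times the $\gamma\gamma$ rate.

These results show that Table~\ref{tab1} cannot be improved. Naive factorization attains the first row, and (\ref{one}) and (\ref{two}) attain the pole entries of $A_-$. For $m_s\sim\Lambda$, the SM coefficient $C_{7\gamma}^+\propto m_s/m_b$ attains those of $A_+$.

\section{\boldmath The $B\to\rho K^*$ system}

\noindent
In these decays only the $\rho^0$ has $\kappa\neq0$. The $\rho^\pm K^*$ amplitudes therefore obey the bounds (\ref{bound}) with all QED corrections included. For each charge of the $K^*$,
\begin{equation}
A_\mp(\rho^0K^*)=\kappa_\rho\,A_\mp(K^*\gamma)+\hat A_\mp .
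\label{rhoK}
\end{equation}
No form factor enters this relation. With ${\rm Br}(B^0\to K^{*0}\gamma)=3.96\times10^{-5}$~\cite{Belle}, the pole term alone corresponds to a branching fraction of $1.5\times10^{-7}$.

The BRY amplitude is independent of the spectator flavour and can be absorbed into the electroweak penguin amplitude. At order $\lambda^5$ this is no longer true, because weak annihilation contributes to $B\to V\gamma$~\cite{ann}. The simplest such term has the $K^{*-}$ emitted by the weak current and the $\rho^0$ formed from the photon in (\ref{zg}). It shifts the form factor $\xi_\perp=\sqrt2\,\zeta^{\rho^0}$ of the $B^-\to\rho^0$ transition by $\sqrt2\,\kappa_\rho\zeta^\gamma$, so that
\begin{equation}
\frac{\delta\xi_\perp}{\xi_\perp}=-\frac{4\pi\aem}{3}\,
\frac{f_\rho f_B}{m_\rho\lambda_B\,\xi_\perp}\approx-1.5\% .
\end{equation}
This tree-level estimate uses $f_\rho=0.22\,$GeV, $f_B=0.19\,$GeV, $\lambda_B=0.4\,$GeV, and $2\xi_\perp=0.55$ from~\cite{BRY2}. The shift scales as $\aem m_b/\Lambda$. It also multiplies the colour-allowed tree amplitude of $B^-\to\rho^0\rho^-$ for negative helicity.

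The sum of all spectator-dependent pole terms need not be calculated, since (\ref{rhoK}) ties it to radiative decays. In the phase convention of~\cite{BRY}, consider
\begin{align}
\Sigma_h={}&\sqrt2A_h(\rho^0K^{*-})-\sqrt2A_h(\rho^0\bar K^{*0})\nonumber\\
&-A_h(\rho^-\bar K^{*0})-A_h(\rho^+K^{*-}).
\end{align}
This combination isolates $\Delta I=2$. It vanishes in the isospin limit for arbitrary tree, QCD penguin and electroweak penguin amplitudes, and it receives nothing from the BRY term. Equation~(\ref{rhoK}) gives
\begin{equation}
\Sigma_\mp=\sqrt2\,\kappa_\rho\big[A_\mp(K^{*-}\gamma)-A_\mp(\bar K^{*0}\gamma)\big]+\hat\Sigma_\mp .
\label{sigma}
\end{equation}
The remainder vanishes when photon exchange is switched off and $m_u=m_d$. By (\ref{bound}), $\hat\Sigma_-=O(\varepsilon\lambda^7)$ and $\hat\Sigma_+=O(\varepsilon\lambda^9)$, where $\varepsilon$ stands for $\aem$ or $(m_d-m_u)/\Lambda$. The first term of (\ref{sigma}), which we call $\Sigma^\gamma$, is of order $\aem\lambda^5$. It is the complete power-enhanced violation of the isospin relation.

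Data bound $\Sigma^\gamma$ from below. Let $\|A\|^2$ be the CP-averaged sum of $|A_\mp|^2$, and let $a_0$ and $a_-$ be the norms of the neutral and charged $K^*\gamma$ amplitudes. The isospin asymmetry is $\Delta_{0+}=(a_0^2-a_-^2)/(a_0^2+a_-^2)$. The pole part of $\sqrt2A(\rho^0K^*)$ has the root-mean-square size $P^\gamma=\kappa_\rho(a_0^2+a_-^2)^{1/2}$. The triangle inequality and $(a_0+a_-)^2\leq2(a_0^2+a_-^2)$ give
\begin{equation}
\|\Sigma^\gamma\|\geq\sqrt2\,\kappa_\rho\,|a_0-a_-|\geq|\Delta_{0+}|\,P^\gamma .
\end{equation}
Belle finds $\Delta_{0+}=(6.2\pm2.0)\%$~\cite{Belle}, with errors added in quadrature. At the physical $b$ mass, isospin breaking without power enhancement, such as $\rho$--$\omega$ mixing, can compete with an effect of this size.

BRY also proposed to search for $Q_{7\gamma}^+$ in the positive-helicity amplitudes, and estimated the background in naive factorization. Applying (\ref{bound}) to both chiralities, we obtain
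\begin{equation}
A_+(\rho^0K^*)=\kappa_\rho A_+(K^*\gamma)+O(\lambda^9)+O(\aem C_{7\gamma}^+\lambda^7).
\end{equation}
The hadronic background thus keeps its double power suppression at every order in $\alpha_s$. There is a second SM background of order $\aem\lambda^5$, which the dipole formula of~\cite{BRY} does not contain. It arises because four-quark operators generate $A_+(K^*\gamma)$ at relative order $\Lambda/m_b$ even for $m_s=0$~\cite{GGLP}, although sum rules find the effect to be small~\cite{BZ}. Through order $\lambda^7$ this background is the same as in $B\to K^*\gamma$, so the two decays probe the same photon-polarization parameter.

To summarize, the power-enhanced electromagnetic terms in $B\to VV$ are fixed to all orders by on-shell radiative amplitudes and the constants $\kappa_V$. The remainder satisfies the helicity hierarchy, whether or not it can be written in terms of convergent convolutions. The terms that we have evaluated beyond the BRY amplitude are numerically small. In modes with no $\rho^0$, $\omega$ or $\phi$, the bound on $A_+$ that underlies the polarization test for right-handed currents~\cite{Kagan} holds to all orders in QCD and QED.

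\end{document}
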